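\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage[linktocpage=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sel}{Sel}
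\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[2-Selmer parity via fixed points]{2-Selmer parity for hyperelliptic curves via fixed points on regular models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Morgan's theorem that, under certain conditions on its reduction, the Jacobian of a hyperelliptic curve satisfies the 2-parity conjecture over a quadratic extension of its field of definition. The hyperelliptic involution and Galois conjugation generate a Klein four-group acting on a regular model of the curve. We show that the contribution of an odd prime to the Selmer parity is found by counting the components of this model and the isolated fixed points of the three involutions. The comparison with root numbers then needs only an Euler characteristic congruence at inert primes and a calculation on a conic at ramified primes.
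\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For an abelian variety $A$ over a number field $K$, the global root number $w(A/K)\in\{\pm1\}$ is the expected sign in the functional equation of the $L$-function of $A$. According to the Birch and Swinnerton-Dyer conjecture it should therefore determine the parity of the rank of $A(K)$. Replacing the rank by the $p$-infinity Selmer rank $\rk_p(A/K)$, for a prime $p$, gives the \emph{$p$-parity conjecture}:
\[(-1)^{\rk_p(A/K)}=w(A/K).\]

\subsection{Known cases}
Let $L/K$ be a quadratic extension. For elliptic curves defined over $K$, the $2$-parity conjecture over $L$ follows from work of Kramer \cite{Kra}, Kramer--Tunnell \cite{KT} and Dokchitser--Dokchitser \cite{DD11}. Morgan \cite{Mor23} extended this to a large class of hyperelliptic Jacobians of arbitrary genus. For abelian surfaces over $K$ itself see Dokchitser--Maistret \cite{DoM} and Gehrunger \cite{Geh}. The latter also discusses recently announced results on the Birch and Swinnerton-Dyer conjecture, which play no part here.

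\subsection{Main result}
The purpose of this paper is to give a simpler proof of Morgan's theorem.

\begin{theorem}[{\cite[Theorem 1.1]{Mor23}}]\label{thm:main}
Let $L/K$ be a quadratic extension of number fields, and let $J$ be the Jacobian of a hyperelliptic curve $C/K$ of genus $g\geq2$. Assume the following for every prime $\mathfrak p$ of $K$:
\begin{itemize}
\item if $\mathfrak p\nmid2$ ramifies in $L$, then $J$ is semistable at $\mathfrak p$;
\item if $\mathfrak p\mid2$ is inert in $L$, then $J$ has good reduction at $\mathfrak p$;
\item if $\mathfrak p\mid 2$ ramifies in $L$, then $J$ has good ordinary reduction at $\mathfrak p$ and $[K_{\mathfrak p}(J[2]):K_{\mathfrak p}]$ is odd.
\end{itemize}
Then $(-1)^{\rk_2(J/L)}=w(J/L)$.
\end{theorem}

\subsection{Reduction to a local formula}
As in \cite{KT,Mor23}, the two sides are compared one place at a time.

\begin{notation}
Let $K$ be a local field of characteristic $0$. A curve $X/K$ of genus $g$ is \emph{deficient} if it has no $K$-rational divisor of degree $g-1$. Put $\epsilon(X/K)=1$ in that case and $\epsilon(X/K)=0$ otherwise. Now let $L=K(\sqrt d)$ be a quadratic extension and let $C:y^2=f(x)$ be a hyperelliptic curve over $K$, with Jacobian $J$ and quadratic twist $C^L:y^2=df(x)$. Writing $N:J(L)\to J(K)$ for the norm, we set
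\[\delta(C,L/K)=\dim_{\mathbb F_2}J(K)/NJ(L)+\epsilon(C/K)+\epsilon(C^L/K).\]
We write $\Delta$ for the discriminant of $f$. For $z\in K^\times$, the symbol $(z,L/K)\in\{\pm1\}$ is $1$ exactly when $z$ is a norm from $L$.
\end{notation}

Over a number field, the parity of $\rk_2(J/L)$ is the sum of the local terms $\delta$ (Proposition \ref{prop:global}). By Hilbert reciprocity, Theorem \ref{thm:main} then reduces to the following cases of Morgan's generalisation \cite[Conjecture 1.7]{Mor23} of the Kramer--Tunnell formula.

\begin{theorem}\label{thm:local}
With the local notation above, the formula
\begin{equation}\label{eq:KT}
w(J/L)=(\Delta,L/K)\,(-1)^{\delta(C,L/K)}
\end{equation}
holds in each of the following cases:
\begin{itemize}
\item[(i)] the residue characteristic is odd and $L/K$ is unramified;
\item[(ii)] the residue characteristic is odd, $L/K$ is ramified, and $J/K$ is semistable;
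\item[(iii)] $K=\R$;
\item[(iv)] the residue characteristic is $2$, $L/K$ is unramified, and $J/K$ has good reduction;
\item[(v)] the residue characteristic is $2$, $L/K$ is ramified, $J/K$ has good ordinary reduction, and $[K(J[2]):K]$ is odd.
\end{itemize}
\end{theorem}

Almost all of the difficulty lies in cases (i) and (ii), and we deduce both from one result. Let $\iota$ be the hyperelliptic involution and let $\gamma$ generate $\Gal(L/K)$. The group $\Gamma=\{1,\iota,\gamma,\iota\gamma\}$ acts on the base change $C_L$, viewed as a $K$-scheme, and
\begin{equation}\label{eq:quotients}
C_L/\iota=\mathbb P^1_L,\qquad C_L/\gamma=C,\qquad C_L/\iota\gamma=C^L.
\end{equation}

\begin{theorem}\label{thm:fixed}
Suppose that $K$ has odd residue characteristic, and let $\cX/\cO_L$ be a regular model of $C_L$ to which the action of $\Gamma$ extends. Let $n$ be the number of irreducible components of its special fibre. For $1\neq a\in\Gamma$ let $s_a$ be the number of isolated fixed points of $a$ on $\cX$, and put $s=s_\iota+s_\gamma+s_{\iota\gamma}$. Then
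\[\delta(C,L/K)\equiv n-1+s\pmod 2.\]
\end{theorem}

There is no assumption here on the reduction of $C$ or on the ramification of $L/K$.

\subsection{Comparison with earlier work}
In \cite{Mor23}, case (i) is treated in Sections 9--10, by proving that a certain function on the symmetry group of the special fibre is a homomorphism. Case (ii) takes up Sections 11--15. There the Betts--Dokchitser group of $C$ is computed from cluster pictures, the minimal regular model of $C^L$ and its Frobenius action are described, and the Tamagawa number of the twist is extracted from that description. Sections \ref{sec:fixed}--\ref{sec:ram} below replace these arguments. We never evaluate an individual Tamagawa number or deficiency at an odd prime. The relevant determinants cancel in the product over $C_L$ and its three quotients, and what remains can be counted point by point.

That cancellation is the regulator constant calculation of Dokchitser--Dokchitser \cite{DD09} for the Brauer relation in $C_2\times C_2$. It was observed in \cite{DGKM,Kon} that this relation underlies the local expression for $\rk_2(J/L)$, and Morgan \cite{Mor24} compares the odd parts of semistable Tamagawa numbers with determinants on toric character groups. Our contribution is to apply the relation to vertical divisors, where it controls the $2$-part together with the deficiency, and to carry out the resulting fixed point counts. The link with Tamagawa numbers is a theorem of Bosch--Liu \cite{BL}, which is also the starting point of \cite[Section 10]{Mor23}. The consequence of it that we need, Lemma \ref{lem:BL}, is a version modulo squares of \cite[Lemma 17]{FS}; see \cite{Dok} for a recent exact formula.

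The remaining steps are short, and their ideas are largely Morgan's. This applies to the global reduction, to Lemmas \ref{lem:def} and \ref{lem:norm} (the latter going back to \cite{KT}), to the comparison of Swan conductors in Section \ref{sec:unram}, and to cases (iii) and (iv). In case (v) we use Kummer theory in place of his appeal to work of Lubin--Rosen. All of these steps are proved below, and no result of \cite{Mor23} is assumed.

\begin{remark}
Morgan also proves \eqref{eq:KT} over local fields of odd positive characteristic in cases (i) and (ii), and for semistable curves of genus $2$ in unramified dyadic extensions. These supplements are not part of Theorem \ref{thm:main} and we do not treat them.
\end{remark}

\subsection{Overview of the paper}
Section \ref{sec:global} gives the global reduction, and Section \ref{sec:prelim} collects standard local facts. We prove Theorem \ref{thm:fixed} in Section \ref{sec:fixed} and apply it in Sections \ref{sec:unram} and \ref{sec:ram}. The real and dyadic places are treated in Section \ref{sec:other}, and Section \ref{sec:end} concludes.

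\subsection*{Notation and conventions}
Curves over number fields and local fields are smooth, projective and geometrically connected, and local fields have characteristic $0$. A hyperelliptic curve is a double cover of $\mathbb P^1_K$ of genus $g\geq 2$. We choose its equation so that $\deg f=2g+2$, and write $\cR$ for the set of roots of $f$. The fixed scheme of $\iota$ on $C$ is then $\Spec B$, where $B=K[x]/(f)$, and $\Delta=\disc(B/K)$ modulo squares. The Jacobian of $C^L$ is the quadratic twist $J^L$.

For a nonarchimedean local field $K$ we write $\cO_K$, $k$, $\ord_K$, $G_K$ and $I_K$ for its ring of integers, residue field, normalised valuation, absolute Galois group and inertia group. The Tamagawa number of an abelian variety $A/K$ is $c(A/K)$. Regular models are flat and projective. Components and closed points are those of the scheme itself, not of its base change to $\bar k$, unless we call them geometric. An involution \emph{fixes} a closed point if it preserves the point and acts trivially on its residue field. A fixed point is \emph{isolated} if it is a connected component of the fixed scheme on the whole model.

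\section{The Selmer rank as a sum of local terms}\label{sec:global}

Let $L/K$ be a quadratic extension of number fields and $C/K$ a hyperelliptic curve. For a place $v$ of $K$ that does not split in $L$, write $L_v=L\otimes_KK_v$.

\begin{proposition}\label{prop:global}
We have $\rk_2(J/L)\equiv\sum_{v\textup{ non-split}}\delta(C,L_v/K_v)\pmod2$.
\end{proposition}

\begin{proof}
We use two consequences of global duality. The first is Kramer's formula, which holds for every principally polarised abelian variety by \cite[Theorem 10.12]{Mor19}:
\[\dim\Sel^2(J/K)+\dim\Sel^2(J^L/K)\equiv\sum_{v\text{ non-split}}\dim J(K_v)/NJ(L_v)\pmod 2.\]
The second is the theorem of Poonen--Stoll \cite[Theorems 8 and 11]{PS}. For a curve $X/K$ with Jacobian $A$, it says that $\dim\Sha_{\rm nd}(A/K)[2]\equiv\sum_v\epsilon(X/K_v)\pmod 2$, where $\Sha_{\rm nd}$ is the Shafarevich--Tate group modulo its maximal divisible subgroup. Now
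\[\dim\Sel^2(A/K)=\rk_2(A/K)+\dim A(K)[2]+\dim\Sha_{\rm nd}(A/K)[2].\]
Add these equalities for $A=J$ and $A=J^L$. The result follows, because $J[2]\cong J^L[2]$, because $\rk_2(J/L)=\rk_2(J/K)+\rk_2(J^L/K)$, and because $C\cong C^L$ over $K_v$ when $v$ splits.
\end{proof}

\section{Two torsion, deficiency and root numbers}\label{sec:prelim}

From here until Section \ref{sec:end}, $L/K$ is a quadratic extension of local fields, $C/K$ is a hyperelliptic curve, and $\delta=\delta(C,L/K)$.

\subsection{Two torsion}
The Galois module $J[2]$ is the group of even subsets of $\cR$ modulo complementation \cite[Section 6]{PSc}. As $|\cR|\geq6$, it follows that $K(J[2])=K(\cR)$. If a group $H$ of permutations of $\cR$ has an orbit of odd size, then no element of $H$ sends a subset to its complement. The invariant classes are then represented by the unions of orbits that have even size, so
\begin{equation}\label{eq:2tors}
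\dim J[2]^H=|\cR/H|-2.
\end{equation}

\subsection{Deficiency}\label{ss:def}
The \emph{index} of a curve is the greatest common divisor of the degrees of its closed points, and the curve is deficient exactly when its index does not divide $g-1$. A hyperelliptic curve has index $1$ or $2$.

Suppose that $K$ is nonarchimedean. For a component $Z$ of the special fibre of a regular model, let $m_Z$ be its multiplicity, let $k_Z$ be the algebraic closure of $k$ in its function field, and put $r_Z=[k_Z:k]$. Thus $r_Z$ is the number of geometric components of $Z$. The index of the generic fibre is $\gcd_Z(r_Zm_Z)$; see the remark after \cite[Lemma 16]{PS}.

\begin{lemma}\label{lem:def}
We have $\epsilon(C/L)=0$.
\end{lemma}

\begin{proof}
By a theorem of Lichtenbaum \cite{Lic} (see also \cite[Section 4]{PS}), $C$ has a $G_K$-invariant divisor class of degree $g-1$. The obstruction to representing it by a rational divisor lies in $\ker(\Br K\to\Br C)$. This group is killed by the index of $C$, hence by $2$, and every element of $(\Br K)[2]$ is split by $L$.
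\end{proof}

\subsection{Root numbers}
We use three standard formulae.
\begin{itemize}
\item[(W1)] We have $w(J/\mathbb C)=(-1)^g$ \cite[Lemma 2.1]{Sab}.
\item[(W2)] If $L/K$ is unramified then $w(J/L)=(-1)^{\mathfrak f}$, where $\mathfrak f$ is the conductor exponent of $J/K$ \cite[Corollary 4.6]{Ces}.
\item[(W3)] If $J/L$ is semistable then $w(J/L)=(-1)^t$, where $t$ is the rank of the Galois invariants in the character group of the toric part of its reduction \cite[Proposition 3.23]{DD09}. In particular $w(J/L)=1$ if the reduction is good.
\end{itemize}

\section{The proof of Theorem \ref{thm:fixed}}\label{sec:fixed}

In Sections \ref{sec:fixed}--\ref{sec:ram}, $K$ is nonarchimedean and its residue characteristic $p$ is odd.

\subsection{The local norm map}

\begin{lemma}\label{lem:norm}
We have $\displaystyle\dim J(K)/NJ(L)=\ord_2\frac{c(J/K)\,c(J^L/K)}{c(J/L)}$.
\end{lemma}

\begin{proof}
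The group $J(L)$ is the product of the finite group $M=J(L)[2^\infty]$ and a profinite group of odd order. The kernel of $N$ on $M$ is $J^L(K)[2^\infty]$, so
\[|J(K)/NJ(L)|=\frac{|J(K)[2^\infty]|}{|NM|}=\frac{|J(K)[2^\infty]|\cdot|J^L(K)[2^\infty]|}{|J(L)[2^\infty]|}.\]
For an abelian variety $A/K$ with N\'eron model $\mathcal A$, the map $A(K)\to\mathcal A(k)$ is surjective with pro-$p$ kernel. Moreover $|\mathcal A(k)|=c(A/K)|\mathcal A^0(k)|$ by Lang's theorem, and $|\mathcal A^0(k)|$ is a power of $p$ divided by the local $L$-value $L(A/K,1)$. These $L$-values cancel in the quotient above, since $L(J/L,s)=L(J/K,s)L(J^L/K,s)$.
\end{proof}

\subsection{Tamagawa numbers modulo squares}
For a non-degenerate quadratic space $V$ over $\Q$, let $D(V)\in\Q^\times/\Q^{\times2}$ be the absolute value of a Gram determinant, with $D(0)=1$. For a regular model $\cY/\cO_K$, let $V(\cY)$ be the space of vertical $\Q$-divisors modulo the line spanned by the special fibre. The intersection pairing, with degrees taken over $k$, is negative definite on $V(\cY)$ \cite[Theorem 9.1.23]{Liu}. Put
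\[P(\cY)=D(V(\cY))\prod_Zr_Z\ \in\Q^\times/\Q^{\times2},\]
where $Z$ runs over the components of the special fibre.

\begin{lemma}\label{lem:BL}
If $\cY$ is a regular model of a curve $Y/K$ with Jacobian $A$, then $P(\cY)=2^{\epsilon(Y/K)}c(A/K)$ in $\Q^\times/\Q^{\times2}$.
\end{lemma}

\begin{proof}
Let $Z_1,\dots,Z_l$ be the components, with invariants $m_i$ and $r_i$, and put $m=\gcd(m_i)$ and $m'=\gcd(r_im_i)$. Let $\alpha$ be the integer matrix $(Z_i\cdot Z_j/r_i)_{i,j}$, and let $\beta:\Z^l\to\Z$ be the row vector $(r_jm_j)_j$. Bosch and Liu \cite[Theorem 1.17]{BL} prove that
\[c(A/K)=h\cdot\frac{m'}{qm},\qquad\text{where } h=|\ker\beta/\im\alpha|,\]
and where $q=1$ if $m'$ divides $g(Y)-1$ and $q=2$ otherwise. By Section \ref{ss:def}, $q=2^{\epsilon(Y/K)}$.

The matrix $\alpha$ has rank $l-1$, and $h$ is the order of the torsion in its cokernel. So $h$ is the greatest common divisor of the entries of the adjugate of $\alpha$. The right and left kernels of $\alpha$ are spanned by the primitive vectors $(m_i/m)_i$ and $(r_jm_j/m')_j$. Hence the adjugate is $\pm h\,(m_ir_jm_j/mm')_{i,j}$. Dividing its $(1,1)$-entry by $r_1$ gives
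\[\frac{|\det(Z_i\cdot Z_j)_{i,j\geq2}|}{r_1\cdots r_l}=\frac{hm_1^2}{mm'}=q\,c(A/K)\Big(\frac{m_1}{m'}\Big)^2.\]
As $Z_2,\dots,Z_l$ is a basis of $V(\cY)$, this proves the lemma.
\end{proof}

\subsection{Involutions of regular models}\label{ss:inv}
Let $a$ be a non-trivial $\cO_K$-linear involution of a regular model. The quotient map is \'etale away from the fixed scheme. Let $R$ be the local ring at a fixed closed point. Since $2$ is invertible, $R=R^+\oplus R^-$ is the sum of the eigenspaces of $a$, and we can choose regular parameters $u_1,u_2$ which are eigenvectors. They are not both invariant. Otherwise $a$ would act trivially on the graded ring of $R$, which forces $R^-=0$. After reordering there are two possibilities.
\begin{itemize}
\item The signs are $(+,-)$. The same argument applied to $R/(u_2)$ gives $R^-=u_2R^+$. So the fixed scheme is the regular divisor $u_2=0$, and $R^+$ is regular with parameters $u_1,u_2^2$.
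\item The signs are $(-,-)$. Then the fixed scheme is the reduced point, which is isolated. If we blow it up, $a$ acts trivially on the exceptional curve, so all points of that curve are of the first kind.
\end{itemize}
In particular, the fixed scheme is regular, and the quotient becomes regular once the isolated fixed points have been blown up.

\subsection{The three quotients}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Throughout, $a$ runs over the three involutions in $\Gamma$. Let $\cX_a$ be the blow-up of $\cX$ at the isolated fixed points of $a$, and let $\cY_a=\cX_a/a$. By Section \ref{ss:inv}, the $\cY_a$ are regular models of the three curves in \eqref{eq:quotients}.

We compute $P$ over $k$ for all four models. For $\cX$ and $\cY_\iota$, which are models over $\cO_L$, this multiplies every intersection number and every $r_Z$ by the residue degree of $L/K$. It therefore multiplies each of $P(\cX)$ and $P(\cY_\iota)$ by an odd power of that degree, and does not affect their product. The curve $\mathbb P^1_L$ is not deficient and has trivial Jacobian. So Lemmas \ref{lem:def}, \ref{lem:norm} and \ref{lem:BL} give
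\begin{equation}\label{eq:four}
\delta\equiv\ord_2\Big(P(\cX)\prod_aP(\cY_a)\Big)\pmod2.
\end{equation}

Put $V=V(\cX)$, and let $\Sigma$ be the set of components of the special fibre of $\cX$. Pullback along the double cover $\cX_a\to\cY_a$ doubles intersection numbers \cite[Theorem 9.2.12]{Liu}, and identifies $V(\cY_a)$ with
\[V(\cX_a)^a=V^a\oplus\bigoplus_x\Q E_x.\]
This sum is orthogonal, $x$ runs over the $s_a$ isolated fixed points, and $E_x\cong\mathbb P^1_{k(x)}$ is the exceptional curve. Each $E_x$ maps isomorphically to its image in $\cY_a$, and $-E_x^2=[k(x):k]=r_{E_x}$. These two factors cancel modulo squares, so
\begin{equation}\label{eq:one}
P(\cY_a)=2^{\dim V^a+s_a}\,D(V^a)\prod_{Z\in\Sigma/a}r_{Z,a}.
\end{equation}
Here $r_{Z,a}$ is the invariant $r$ of the image of $Z$ in $\cY_a$. It equals $r_Z/2$ if $a$ preserves $Z$ and acts non-trivially on $k_Z$, and it equals $r_Z$ otherwise.

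We now multiply \eqref{eq:one} over $a$. The decomposition of $V$ into the four eigenspaces for $\Gamma$ is orthogonal, and gives an isometry
\[\bigoplus_aV^a\cong V\oplus V^\Gamma\oplus V^\Gamma.\]
Hence $\prod_aD(V^a)=D(V)$, and $\sum_a\dim V^a\equiv\dim V=n-1\pmod2$. By \eqref{eq:four} and \eqref{eq:one}, it remains to show that for each $\Gamma$-orbit $O\subseteq\Sigma$ the number
\[\prod_{Z\in O}r_Z\cdot\prod_a\prod_{Z\in O/a}r_{Z,a}\]
is a square. It has $|O|+\sum_a|O/a|=2|O|+2$ factors, each equal to $r$ or $r/2$, where $r$ is the common value of $r_Z$ on $O$. The factors $r/2$ correspond to the pairs $(Z,a)$ such that $a$ preserves $Z\in O$ and acts non-trivially on $k_Z$. Every $Z\in O$ occurs in the same number of pairs, so the number of pairs is even if $|O|$ is even. If $O=\{Z\}$ then $\Gamma$ acts on the finite field $k_Z$ through a cyclic quotient, so there are $0$ or $2$ pairs. In all cases the product is a square.
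\end{proof}

\section{Unramified extensions in odd residue characteristic}\label{sec:unram}

In this section and the next, $\cC/\cO_K$ is the minimal regular model of $C$. The involution $\iota$ extends to $\cC$ by uniqueness. Its fixed scheme is proper and regular, with generic fibre $\Spec B$. Therefore
\begin{equation}\label{eq:fixedscheme}
\cC^\iota=\coprod_F\Spec\cO_F\ \sqcup\ \{\text{isolated points}\}\ \sqcup\ \{\text{smooth proper curves over }k\},
\end{equation}
where $F$ runs over the factors in the decomposition of $B$ as a product of fields.

\begin{proposition}\label{prop:unram}
If $L/K$ is unramified then \eqref{eq:KT} holds.
\end{proposition}

\begin{proof}
All congruences are modulo $2$. Let $\bar n$ be the number of geometric components of $\cC_k$, and let $\bar s$ be the number of geometric isolated fixed points of $\iota$ on $\cC$. We apply Theorem \ref{thm:fixed} to $\cX=\cC_{\cO_L}$. The involutions $\gamma$ and $\iota\gamma$ act non-trivially on the residue field of $L$, so have no fixed points. A component or closed point of $\cC_k$ which splits into $r$ pieces over $\bar k$ splits into $\gcd(r,2)\equiv r$ pieces in $\cX$. Hence
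\[\delta\equiv\bar n-1+\bar s.\]

Let $T$ be the $2$-adic Tate module of $J$. We have $H^1(\cC_{\bar k},\Q_2)\cong H^1(C_{\bar K},\Q_2)^{I_K}$ by \cite[Lemma 1.2]{Blo}, so $\cC_{\bar k}$ has Euler characteristic $1-\rk T^{I_K}+\bar n$. The complement of the fixed locus in $\cC_{\bar k}$ is an \'etale double cover of a curve in odd characteristic, so its compactly supported Euler characteristic is even by Riemann--Hurwitz. Smooth proper curves also have even Euler characteristic. The first term of \eqref{eq:fixedscheme} has $|\cR/I_K|$ points over $\bar k$. Thus $1-\rk T^{I_K}+\bar n\equiv|\cR/I_K|+\bar s$, and so
\begin{equation}\label{eq:tame}
\delta\equiv\rk T^{I_K}+|\cR/I_K|.
\end{equation}

The conductor exponent of a representation $U$ of $G_K$ is
\[\codim U^{I_K}+\int_0^\infty\codim U^{G_K^u}\,du.\]
For $U=T\otimes\Q_2$ it equals $\mathfrak f$. For $U=\Q_2[\cR]$ it is congruent to $\ord_K\Delta$, by the conductor--discriminant formula \cite[Chapter VI]{Ser}. For $u>0$ the ramification group $G_K^u$ acts on $T$ and on $\cR$ through finite groups of odd order, so \eqref{eq:2tors} gives
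\[\rk T^{G_K^u}=\dim J[2]^{G_K^u}=|\cR/G_K^u|-2.\]
The two integrals are therefore equal. Both representations have even dimension, so \eqref{eq:tame} becomes $\delta\equiv\mathfrak f+\ord_K\Delta$. This is \eqref{eq:KT}, by (W2) and the equality $(\Delta,L/K)=(-1)^{\ord_K\Delta}$.
\end{proof}

\section{Ramified extensions in odd residue characteristic}\label{sec:ram}

\begin{proposition}\label{prop:ram}
If $L/K$ is ramified and $J/K$ is semistable then \eqref{eq:KT} holds.
\end{proposition}

Write $L=K(\varpi)$, where $\varpi^2=\pi$ is a uniformiser of $K$. Since $J$ is semistable, $\cC_k$ is reduced and its only singularities are nodes \cite[Theorem 2.4]{DeM}. A node $y$ is \emph{split} if its two branches are defined over $k(y)$.

\subsection{The model over $\cO_L$}\label{ss:model}
The scheme $\cC_{\cO_L}$ has special fibre $\cC_k$, on which $\gamma$ acts trivially, and it is smooth over $\cO_L$ away from the nodes. Let $\cX$ be its blow-up at the nodes. The action of $\Gamma$ lifts to $\cX$.

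Let $u_1,u_2$ be regular parameters of $\cC$ at a node $y$, chosen to be eigenvectors if $\iota$ fixes $y$. The leading term of $\pi$ at $y$ is $Q(u_1,u_2)$ for a non-degenerate quadratic form $Q$ over $k(y)$, and $y$ is split exactly when $Q$ is isotropic. The exceptional divisor over $y$ is the smooth conic
\[E_y:\ U_0^2=Q(U_1,U_2),\qquad (U_0:U_1:U_2)=(\varpi:u_1:u_2).\]
As this is a regular Cartier divisor, $\cX$ is regular.

Suppose that $1\neq a\in\Gamma$ fixes $y$, so that it acts on $U_0,U_1,U_2$ by signs. If the signs are all equal then $a$ fixes $E_y$ pointwise, and has no isolated fixed point on it. Otherwise $a$ acts non-trivially on $E_y$, and hence by $-1$ on the tangent line of $E_y$ at any fixed point. The conormal line there is the fibre of $\cO(1)$, on which $a$ acts by the sign of any non-vanishing coordinate. By Section \ref{ss:inv} we obtain the following rule.
\begin{quote}
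$(*)$\quad If the signs are not all equal, the isolated fixed points of $a$ on $E_y$ are the points at which all the $a$-invariant coordinates vanish.
\end{quote}
In particular $\gamma$ has no isolated fixed points on $\cX$. Indeed, $(1:0:0)\notin E_y$, and $\gamma$ fixes the other components pointwise.

\subsection{The root number}
Let $n_0$ be the number of components of $\cC_k$, and let $\nu^+$ and $\nu^-$ be the numbers of split and non-split nodes. The special fibre of $\cX$ has $n=n_0+\nu^++\nu^-$ components.

Over both $K$ and $L$, the toric part of the reduction of $J$ has character group $H_1(\Upsilon,\Z)$, where $\Upsilon$ is the dual graph of $\cC_{\bar k}$ \cite[Sections 9.2 and 9.5]{BLR}. Take Galois invariants in the exact sequence
\[0\longrightarrow H_1(\Upsilon,\Q)\longrightarrow C_1(\Upsilon,\Q)\longrightarrow C_0(\Upsilon,\Q)\longrightarrow\Q\longrightarrow0.\]
An orbit of edges supports a non-zero invariant chain exactly when the corresponding node is split. So the integer in (W3) is $t=\nu^+-n_0+1$, and Theorem \ref{thm:fixed} gives $t+\delta\equiv\nu^-+s\pmod 2$.

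For a closed point $y$ of $\cC_k$, let $e(y)$ be its contribution to $\nu^-+s$. That is, $e(y)$ counts the isolated fixed points of $\iota$ and of $\iota\gamma$ on $\cX$ lying over $y$, plus $1$ if $y$ is a non-split node. We have shown that
\begin{equation}\label{eq:sum}
w(J/L)(-1)^\delta=\prod_y(-1)^{e(y)}.
\end{equation}

\subsection{The contribution of each point}

\begin{proof}[Proof of Proposition \ref{prop:ram}]
Since $e(\iota y)=e(y)$, the points with $\iota y\neq y$ cancel in \eqref{eq:sum}. Suppose next that $\iota$ preserves $y$ but acts non-trivially on $k(y)$. Then neither $\iota$ nor $\iota\gamma$ fixes a point over $y$. If $y$ were a non-split node, there would be a single point above it in the normalisation of $\cC_k$, with residue field quadratic over $k(y)$. An involution of that finite field is trivial on $k(y)$, a contradiction. So $e(y)=0$.

This leaves the points fixed by $\iota$, which are of three kinds.

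\textbf{Case 1: $y$ is a smooth point of $\cC_k$.} Here $\cC$ has parameters $\pi,u$ with $\iota u=-u$. The fixed scheme $u=0$ has uniformiser $\pi$, so it is a component $\Spec\cO_F$ of \eqref{eq:fixedscheme} with $F/K$ unramified. On $\cX$ we have parameters $\varpi,u$, and only $\iota\gamma$ negates both. Thus $e(y)=1$. On the other hand $\disc(F/K)$ is represented by a unit, which is a square exactly when a cycle of length $[F:K]$ is an even permutation. So $(\disc(F/K),L/K)=(-1)^{[F:K]-1}$, and
\begin{equation}\label{eq:point}
(-1)^{e(y)}=(-1)^{[F:K]}\,(\disc(F/K),L/K).
\end{equation}

\textbf{Case 2: $y$ is a node and $\iota$ has signs $(-,-)$.} Then $y$ is an isolated point of $\cC^\iota$, and $\iota\gamma$ fixes $E_y$ pointwise. By $(*)$, the isolated fixed points of $\iota$ on $E_y$ are given by $U_0=Q(U_1,U_2)=0$. There are two if $y$ is split and one if not. Either way $e(y)=2$.

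\textbf{Case 3: $y$ is a node and $\iota$ has signs $(+,-)$.} As $Q$ is $\iota$-invariant, $Q=q_1U_1^2+q_2U_2^2$. Let $\chi$ be the quadratic character of $k(y)^\times$. The node is split exactly when $\chi(-q_1q_2)=1$. By $(*)$, $\iota$ has no isolated fixed point on $E_y$, while those of $\iota\gamma$ are given by $U_1=0$ and $U_0^2=q_2U_2^2$. There are two if $\chi(q_2)=1$ and one if not. Hence
\[(-1)^{e(y)}=\chi(-q_1q_2)\chi(q_2)=\chi(-q_1).\]
The fixed scheme $u_2=0$ in $\cC$ has uniformiser $u_1$, and on it $\pi$ has leading term $q_1u_1^2$. By Hensel's lemma it is therefore $\Spec\cO_F$ with $F=K_y(\sqrt{\pi/q_1})$. Here $K_y/K$ is the unramified extension with residue field $k(y)$, and we have lifted $q_1$ to a unit of $K_y$. By transitivity of discriminants, $\disc(F/K)=N_{K_y/K}(\pi/q_1)$ modulo squares. In terms of the Hilbert symbol of $K_y$, this gives
\[(\disc(F/K),L/K)=(\pi/q_1,\pi)_{K_y}=(-q_1,\pi)_{K_y}=\chi(-q_1).\]
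Since $[F:K]$ is even, \eqref{eq:point} holds in this case too.

By \eqref{eq:fixedscheme}, each factor $F$ of $B$ arises from exactly one point in Case 1 or Case 3. The degrees $[F:K]$ sum to $2g+2$, and the product of the $\disc(F/K)$ is $\Delta$ modulo squares. Multiplying the equalities \eqref{eq:point} shows that the right hand side of \eqref{eq:sum} is $(\Delta,L/K)$.
\end{proof}

\section{Real places and residue characteristic 2}\label{sec:other}

\subsection{The real place}

\begin{proposition}\label{prop:real}
If $K=\R$ then \eqref{eq:KT} holds.
\end{proposition}

\begin{proof}
Let $f$ have $b$ pairs of non-real roots, so that $(\Delta,\mathbb C/\R)=(-1)^b$. By (W1) we need $\delta\equiv g-b\pmod2$. The group $NJ(\mathbb C)$ is connected and contains $2J(\R)$, so it is the identity component $(\R/\Z)^g$ of $J(\R)$. Hence $\dim J(\R)/NJ(\mathbb C)=\dim J(\R)[2]-g$.

If $b\leq g$ then $f$ has a real root. Neither $C$ nor $C^L$ is deficient, and \eqref{eq:2tors} gives $\delta=g-b$.

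If $b=g+1$, the conjugation-stable subsets of $\cR$ give $2^g$ elements of $J(\R)[2]$. The subsets conjugate to their complements have size $g+1$. They give $2^g$ further elements if $g$ is odd, and none if $g$ is even. Exactly one of $C$ and $C^L$ has no real point, and that curve is deficient exactly when $g$ is even. So $\delta=1$ for either parity of $g$.
\end{proof}

\subsection{Unramified extensions}
For the rest of this section, $K$ is a finite extension of $\Q_2$ and $J$ extends to an abelian scheme $\cJ/\cO_K$. Thus $w(J/L)=1$ by (W3).

\begin{proposition}\label{prop:2unram}
If $L/K$ is unramified then \eqref{eq:KT} holds.
\end{proposition}

\begin{proof}
The norm $N$ is surjective, as the reduction is good and $L/K$ is unramified \cite[Corollary 4.4]{Maz}. So it suffices to show that $\ord_K\Delta$ is even and that $\epsilon(C/K)=\epsilon(C^L/K)$.

Put $e=\ord_K2$. By Fontaine \cite[Th\'eor\`eme A]{Fon}, $G_K^u$ acts trivially on the points of any finite flat commutative $\cO_K$-group scheme killed by $2$ once $u>2e-1$, in the upper numbering of \cite{Ser}. So $G_K^{2e}$ fixes $\sqrt\Delta\in K(J[2])$. If $\ord_K\Delta$ were odd, then $K(\sqrt\Delta)=K(\sqrt\pi)$ for a uniformiser $\pi$. In that field $2\sqrt\pi$ has valuation $2e+1$, so the ramification break is $2e$ and $G_K^{2e}$ acts non-trivially. Hence $\ord_K\Delta$ is even.

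The minimal regular model $\cC$ is semistable \cite[Theorem 2.4]{DeM}. Since $\Pic^0(\cC_{\bar k})=\cJ_{\bar k}$ is an abelian variety, the dual graph of $\cC_{\bar k}$ is a tree and $\cJ_{\bar k}$ is the product of the Jacobians of the components. As $\iota$ acts on this product by $-1$, it preserves each component of positive genus. Every leaf of the tree has positive genus, by minimality. An automorphism of a finite tree fixing all leaves is trivial, so $\iota$ preserves every geometric component. Now $\cC_{\cO_L}/\iota\gamma$ is a regular model of $C^L$, and its geometric special fibre is $\cC_{\bar k}$ with Frobenius twisted by $\iota$. The two models thus have the same numbers $r_Z$ and $m_Z$. By Section \ref{ss:def}, $C$ and $C^L$ have the same index.
\end{proof}

\subsection{Ramified extensions}

\begin{proposition}\label{prop:2ram}
If $L/K$ is ramified, $\cJ_k$ is ordinary and $[K(J[2]):K]$ is odd, then \eqref{eq:KT} holds.
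\end{proposition}

\begin{proof}
Put $K'=K(J[2])$, $L'=LK'$ and $H=\Gal(K'/K)=\Gal(L'/L)$. As $|H|$ is odd, $H$ acts on $\cR$ by even permutations and with orbits of odd size. So $\Delta$ is a square, and $C$ and $C^L$ have index $1$. It remains to show that $\dim J(K)/NJ(L)$ is even.

Let $M=J[2]$, let $M_0\subseteq M$ be the kernel of reduction, and choose an $H$-stable complement $M_1$. Since $\cJ_k$ is ordinary, the connected part of $\cJ[2]$ has \'etale Cartier dual. Over $\cO_{K'}$ it is therefore $M_0\otimes\mu_2$, and the sections in $M_1$ split the connected--\'etale sequence. Thus $\cJ[2]=(M_0\otimes\mu_2)\times M_1$ over $\cO_{K'}$.

Let $F$ be $K'$ or $L'$. Lang's theorem gives $H^1(\cO_F,\cJ)=0$, so the Kummer map identifies $J(F)/2J(F)$ with the subgroup
\[H^1_{\rm fppf}(\cO_F,\cJ[2])=\big(M_0\otimes\cO_F^\times/\cO_F^{\times2}\big)\oplus\big(M_1\otimes\langle\eta\rangle\big)\]
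of $H^1(F,M)=M\otimes F^\times/F^{\times2}$. Here $\eta$ is the square class defining the unramified quadratic extension of $F$. As $L'/K'$ is ramified, the same $\eta\in K'$ serves for both fields.

The norm on $J$ corresponds to corestriction, which is $1\otimes N_{L'/K'}$. The norms of units have index $2$ in $\cO_{K'}^\times$, and $N_{L'/K'}\eta=\eta^2$. We obtain an isomorphism of $H$-modules
\[J(K')/NJ(L')\cong M_0\oplus M_1=M.\]
Taking $H$-invariants is exact on $\Z_{(2)}[H]$-modules, so $J(K)/NJ(L)\cong M^H$. Averaging over $H$ shows that the alternating Weil pairing remains non-degenerate on $M^H$. Hence $\dim M^H$ is even.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:local}}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Cases (i)--(v) are Propositions \ref{prop:unram}, \ref{prop:ram}, \ref{prop:real}, \ref{prop:2unram} and \ref{prop:2ram}.
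\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A place $v$ that splits in $L$ contributes $w(J/K_v)^2=1$ to $w(J/L)$. By hypothesis, Theorem \ref{thm:local} applies at every other place. So
\[w(J/L)=\prod_{v\text{ non-split}}(\Delta,L_v/K_v)\cdot\prod_{v\text{ non-split}}(-1)^{\delta(C,L_v/K_v)}.\]
The first product is $1$ by Hilbert reciprocity, and the second is $(-1)^{\rk_2(J/L)}$ by Proposition \ref{prop:global}.
\end{proof}

\end{document}
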